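\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ts}{\mathcal{T}}
\newcommand{\ee}{\mathbb{E}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title[Delta-semidefinite quadratic forms]{Solution of two problems on delta-semidefinite quadratic forms in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following Kalton, Konyagin and Vesel\'y, a real Banach space has property (D) if each continuous quadratic form on it is a difference of two nonnegative continuous quadratic forms. We show that the $2$-convexified Tsirelson space and its dual both have (D). Hence (D) is not stable under direct sums, and its validity for $X$ and $X^*$ does not characterize Hilbert spaces. More generally, a space of cotype $2$ with an unconditional basis has (D) if and only if it is a weak Hilbert space. The main step is a theorem on factorization through Hilbert space for operators going from cotype $2$ to type $2$, the direction opposite to that of Kwapie\'n's theorem.
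\end{abstract}

\maketitle

\section{Introduction}

The question of which operators factor through a Hilbert space has been central to Banach space theory since Grothendieck's R\'esum\'e \cite{Gr}, and the best known answers involve type and cotype. Kwapie\'n \cite{Kw} proved that every operator from a space of type $2$ into a space of cotype $2$ factors in this way. Pisier obtained the same conclusion for operators from $X$ into $Y$ when $X^*$ and $Y$ have cotype $2$ and one of $X$, $Y$ has the approximation property \cite[Theorem 4.1]{P1}. Leung \cite{Le} showed that these cotype assumptions are not necessary for a general pair $(X,Y)$.

The case $Y=X^*$ has an elementary meaning. Kalton, Konyagin and Vesel\'y \cite{KKV} call a continuous quadratic form on a real Banach space $X$ \emph{delta-semidefinite} if it is a difference of two nonnegative continuous quadratic forms. They proved that this happens exactly when the associated symmetric operator from $X$ into $X^*$ factors through a Hilbert space \cite[Theorem 1.2]{KKV}. The space $X$ has \emph{property} (D) if all its continuous quadratic forms are delta-semidefinite. Spaces of type $2$ and $C(K)$ spaces have (D), while $\ell_p$ fails it for $1\leq p<2$.

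The same authors proved that a weaker property, in which nonnegative forms are replaced by continuous convex functions, is not stable under direct sums. Their work leaves open the following two problems (compare \cite[Section 3]{KKV}; the wording is ours).

\begin{problem}\label{sum}
If $X$ and $Y$ have {\rm(D)}, does $X\oplus Y$ have {\rm(D)}?
\end{problem}

The form $(x,x^*)\mapsto x^*(x)$ on $X\oplus X^*$ is delta-semidefinite only if $X$ is isomorphic to a Hilbert space, because its symmetric operator is an isomorphic embedding. So an affirmative answer to Problem \ref{sum} would give an isomorphic characterization of Hilbert spaces.

\begin{problem}\label{hil}
If $X$ and $X^*$ have {\rm(D)}, is $X$ isomorphic to a Hilbert space?
\end{problem}

Each sufficient condition for (D) listed in \cite[Theorem 1.6]{KKV} forces $X^*$ to have cotype $2$. If (D) itself did so, Pisier's theorem would answer both problems affirmatively for spaces with the approximation property. We show that both answers are negative. Let $\Ts$ denote the $2$-convexification of the Tsirelson space of \cite{FJ}.

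\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] The spaces $\Ts$ and $\Ts^*$ have {\rm(D)}, and $\Ts\oplus\Ts^*$ does not.
\item[(b)] There is a reflexive space $X$ with an unconditional basis such that $X$ and $X^*$ have {\rm(D)}, although $X$ has neither type $2$ nor cotype $2$.
\end{enumerate}
\end{theorem}

Part (a) follows from a complete description of (D) in a natural class of spaces.

\begin{theorem}\label{char}
For a space $X$ of cotype $2$ with an unconditional basis, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has {\rm(D)}.
\item[(ii)] Every operator from $X$ into $X^*$ factors through a Hilbert space.
\item[(iii)] $X$ is a weak Hilbert space.
\end{enumerate}
\end{theorem}

We also prove that the dual of any space with (D) has weak cotype $2$ (Proposition \ref{weak}). Thus, for spaces of nontrivial type, the answer to Problem \ref{hil} becomes affirmative when ``Hilbert'' is replaced by ``weak Hilbert''. Section 2 states the known results that we use and describes the plan of the proof.

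Our method does not decide the following question.

\begin{problem}
Does every weak Hilbert space of cotype $2$ have {\rm(D)}?
\end{problem}

\section{Preliminaries}

All spaces are real, subspaces are closed and operators are bounded and linear. Euclidean norms are written $|\cdot|$. For operators between Euclidean spaces, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. If $G$ is finite dimensional, $d(G)$ is its Banach--Mazur distance to $\ell_2^{\dim G}$. We write $\gamma_2(T)$ for the infimum of $\|T_1\|\|T_2\|$ over all factorizations $T=T_1T_2$ through a Hilbert space. The approximation numbers and the Gelfand numbers of an operator $v$ are
$$a_k(v)=\inf\{\|v-w\|:\rank w<k\},\qquad c_k(v)=\inf\{\|v|_Z\|:\codim Z<k\}.$$
Recall that $a_k(v^*)\leq a_k(v)$, that $a_{2k-1}(wv)\leq a_k(w)a_k(v)$, and that between Euclidean spaces the $a_k$ are the singular values \cite{Pie}.

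We use the criterion of Lindenstrauss and Pe\l czy\'nski in the following form. It is \cite[Theorem 2.4]{P1}, combined with the fact that $\|B\|_1$ is the maximum of $\operatorname{tr}(UB)$ over all orthogonal matrices $U$.

\begin{proposition}\label{crit}
For an operator $T:X\to Y$, the number $\gamma_2(T)$ is the least $M\in[0,\infty]$ such that
$$\bigl\|\bigl(y_i^*(Tx_j)\bigr)_{i,j=1}^n\bigr\|_1\leq M\Bigl(\sum_{j=1}^n\|x_j\|^2\Bigr)^{1/2}\Bigl(\sum_{i=1}^n\|y_i^*\|^2\Bigr)^{1/2}$$
for all $n$, all $x_1,\dots,x_n\in X$ and all $y_1^*,\dots,y_n^*\in Y^*$.
\end{proposition}

A space $E$ is \emph{$2$-smooth} if there is $S\geq1$ such that
\begin{equation}\label{smooth}
\|x+y\|^2+\|x-y\|^2\leq 2\|x\|^2+2S^2\|y\|^2\qquad(x,y\in E).
\end{equation}
This is equivalent to having a modulus of smoothness of power type $2$ \cite{BCL}. We call $E$ \emph{$2$-smoothable} if it has an equivalent $2$-smooth norm. Such a space is reflexive and has type $2$. By Maurey's extension theorem \cite{M}, each space $E$ of type $2$ has a constant $\tau$ such that every operator $v$ from a subspace of $E$ into a Hilbert space extends to $E$ with norm at most $\tau\|v\|$. Extending restrictions to subspaces of codimension less than $k$, we get
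\begin{equation}\label{ac}
a_k(v)\leq\tau c_k(v)\qquad\text{for every } v:E\to\ell_2^n.
\end{equation}

We call $E$ \emph{log-Hilbertian} if there is $\lambda\geq1$ such that every finite dimensional $F\subset E$ has a subspace $G$ with
\begin{equation}\label{log}
d(G)\leq\lambda\quad\text{and}\quad\dim F/G\leq\lambda\log(1+\dim F).
\end{equation}
The term is due to Johnson and Naor \cite{JN}. They also require $G$ to be well complemented, which is automatic in spaces of type $2$.

A space $E$ has \emph{weak cotype $2$} \cite{MP} if there are $\delta>0$ and $C$ such that every finite dimensional $F\subset E$ has a subspace $G$ with $\dim G\geq\delta\dim F$ and $d(G)\leq C$. Cotype $2$ implies weak cotype $2$, and weak cotype $2$ implies finite cotype. Among the equivalent definitions of a \emph{weak Hilbert space} we use this one: $E$ has nontrivial type, and both $E$ and $E^*$ have weak cotype $2$. Such spaces are reflexive and their duals are weak Hilbert spaces; see \cite[Chapters 10--14]{P2}. We need four further known facts.

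\begin{enumerate}
\item[(F1)] A weak Hilbert space with an unconditional basis is log-Hilbertian. This is due to Nielsen and Tomczak-Jaegermann \cite{NT} and extends work of Johnson \cite{J}; see also \cite[Sections 3 and 4]{JN}.
\item[(F2)] A Banach lattice of type $2$ is $2$-smoothable. If a Banach lattice and its dual have finite cotype, then the lattice has nontrivial type \cite[Section 1.f]{LT}.
\item[(F3)] The dual of a space of type $2$ has cotype $2$. The dual of a space of cotype $2$ and nontrivial type has type $2$ \cite[Chapter 3]{P1}.
\item[(F4)] The space $\Ts$ is a weak Hilbert space of type $2$ with an unconditional basis $(e_i)$, and it is not isomorphic to a Hilbert space. There is a constant $A$ with the following property: for every $n$ there is $m$ such that $d(G)\leq A$ whenever $G\subset\overline{\operatorname{span}}\{e_i:i\geq m\}$ and $\dim G\leq n$. See \cite{J} and \cite[Chapter 13]{P2}.
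\end{enumerate}

The plan is as follows. The matrix in Proposition \ref{crit} is a product $wTv^*$, where $v$ is defined on $X^*$ and $w$ is defined on $Y$. To control its trace norm it suffices to bound the $\ell_2$ norms of the sequences $(a_k(v))$ and $(a_k(w))$. We split the indices $k$ into very long intervals. On one interval, \eqref{log} yields a single Euclidean subspace on which $v$ has a correspondingly large Hilbert--Schmidt norm. This subspace can be placed inside any prescribed subspace of small codimension. By \eqref{smooth}, we can use this freedom to make the subspaces chosen for well separated intervals satisfy an upper $\ell_2$ estimate. The contributions of the intervals then add up, with no loss depending on their number.

\section{The Gelfand numbers $c_k(v)$ and upper $\ell_2$ estimates}

The first lemma deals with one interval of indices. It starts from a selection of vectors which is standard in the theory of $s$-numbers.

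\begin{lemma}\label{local}
Let $E$ be a log-Hilbertian space of type $2$, with constants $\lambda$ and $\tau$ as above. Let $v:E\to\ell_2^n$ be an operator and let $Z\subset E$ have codimension at most $m$. Given $N\geq1$, put $r=\lfloor\lambda\log(1+N)\rfloor$. Then there are a Euclidean space $K$ with $\dim K\leq N$ and an operator $u:K\to Z$ with $\|u\|\leq1$ such that
$$\sum_{m+2r<k\leq m+N}c_k(v)^2\leq4\tau^2\lambda^2\|vu\|_2^2.$$
\end{lemma}

\begin{proof}
Put $\sigma_i=c_{m+i}(v)/2$ for $1\leq i\leq N$. This sequence is nonincreasing. Let $p$ be the number of its nonzero terms; we may assume $p\geq1$. Choose successively $x_1,\dots,x_p$ in the unit ball of $Z$ so that
$$|vx_i|\geq\sigma_i\quad\text{and}\quad vx_i\perp vx_l\ \text{ for } l<i.$$
This is possible because $\{x\in Z:vx\perp vx_l\text{ for }l<i\}$ has codimension less than $m+i$ in $E$. The vectors $h_i=vx_i/|vx_i|$ are orthonormal.

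Let $F$ be the span of the $x_i$. By \eqref{log} there are $G\subset F$ with $\dim F/G\leq r$, a Euclidean space $K$, and an isomorphism $u:K\to G$ with $\|u\|\leq1$ and $\|u^{-1}\|\leq\lambda$. Extend $u^{-1}$ to $R:F\to K$ with $\|R\|\leq\tau\lambda$. Since $I-uR$ vanishes on $G$, the space $W=v(I-uR)F$ has dimension at most $r$.

Let $Q$ be the orthogonal projection of $\ell_2^n$ onto $W^\perp$, and put $t_i=\langle Qh_i,h_i\rangle\in[0,1]$. We have $Qv=QvuR$ on $F$, so
$$\sigma_it_i\leq\langle Qvx_i,h_i\rangle=\langle Rx_i,(Qvu)^*h_i\rangle\leq\tau\lambda\,|(Qvu)^*h_i|.$$
Squaring and summing gives
\begin{equation}\label{hs}
\sum_{i=1}^p\sigma_i^2t_i^2\leq\tau^2\lambda^2\|Qvu\|_2^2\leq\tau^2\lambda^2\|vu\|_2^2.
\end{equation}
The numbers $1-t_i^2$ lie in $[0,1]$, and
$$\sum_{i=1}^p(1-t_i^2)\leq2\sum_{i=1}^p\langle(I-Q)h_i,h_i\rangle\leq2\dim W\leq2r.$$
As $(\sigma_i)$ is nonincreasing, $\sum_{i\leq p}\sigma_i^2(1-t_i^2)\leq\sum_{i\leq\min(p,2r)}\sigma_i^2$. Hence the left side of \eqref{hs} is at least $\sum_{2r<i\leq N}\sigma_i^2$, which proves the lemma.
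\end{proof}

The next lemma is the usual proof that a $2$-smooth space is asymptotically uniformly smooth with power type $2$, based on Mazur's choice of norming functionals. We record it because we need the bound on the codimension.

\begin{lemma}\label{glue}
Suppose that $E$ satisfies \eqref{smooth}. Let $F\subset E$ have dimension at most $p$, and let $0<\varepsilon<1$. There is a subspace $Z\subset E$ with $\codim Z\leq(3/\varepsilon)^p$ such that
$$\|x+y\|^2\leq(1+2\varepsilon)\|x\|^2+2S^2\|y\|^2\qquad(x\in F,\ y\in Z).$$
\end{lemma}

\begin{proof}
Take an $\varepsilon$-net of the unit sphere of $F$ with at most $(3/\varepsilon)^p$ points, and choose a norming functional in $E^*$ for each point. Let $Z$ be the intersection of their kernels. Then $\|x-y\|\geq(1-\varepsilon)\|x\|$ for $x\in F$ and $y\in Z$. Insert this in \eqref{smooth} and use $2-(1-\varepsilon)^2\leq1+2\varepsilon$.
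\end{proof}

Together the two lemmas give our main estimate.

\begin{proposition}\label{square}
Let $E$ be $2$-smoothable and log-Hilbertian. There is a constant $C_E$ such that, for all $n$ and all $f_1,\dots,f_n\in E^*$, the operator $v:E\to\ell_2^n$ given by $vx=(f_i(x))_{i=1}^n$ satisfies
$$\sum_{k\geq1}a_k(v)^2\leq C_E^2\sum_{i=1}^n\|f_i\|^2.$$
\end{proposition}

\begin{proof}
The hypotheses and the conclusion are isomorphic invariants, so we may assume \eqref{smooth}. We may also assume $\sum_i\|f_i\|^2=1$, so that $\|v\|\leq1$. Fix an integer $s_0\geq8\lambda$ so large that
\begin{equation}\label{s0}
2(3s)^{2s^2}\leq4^{2^s}\qquad\text{for all }s\geq s_0.
\end{equation}
For $j\geq0$ put $s_{j+1}=2^{s_j}$ and $n_j=s_j^2$. For $j\geq3$ put $\varepsilon_j=1/s_{j-2}$. Since $s_{j+1}\geq2s_j$, we have $\sum_j\varepsilon_j\leq1$ and $n_0+\dots+n_j\leq2n_j$.

We construct inductively subspaces $Z_j\subset E$ with $\codim Z_j\leq n_j/2$, Euclidean spaces $K_j$ with $\dim K_j\leq n_{j+1}$, and contractions $u_j:K_j\to Z_j$ such that
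\begin{equation}\label{block}
\sum_{n_j<k\leq n_{j+1}}c_k(v)^2\leq4\tau^2\lambda^2\|vu_j\|_2^2.
\end{equation}
For $j\leq2$ let $Z_j=E$. For $j\geq3$ the space $\sum_{l\leq j-3}u_l(K_l)$ has dimension at most $2n_{j-2}$. Let $Z_j$ be the subspace which Lemma \ref{glue} assigns to this space and to $\varepsilon_j$. Writing $s=s_{j-2}$, we obtain from \eqref{s0}
$$\codim Z_j\leq(3s)^{2s^2}\leq\tfrac12\,4^{2^s}=\tfrac12n_j.$$
In either case, apply Lemma \ref{local} with $Z=Z_j$, $m=\codim Z_j$ and $N=n_{j+1}$ to obtain $K_j$ and $u_j$. Here
$$2r\leq2\lambda\log(1+4^{s_j})\leq4\lambda s_j\leq\tfrac12n_j.$$
Thus $m+2r\leq n_j$ and $m+N\geq n_{j+1}$, and \eqref{block} follows.

Fix $\rho\in\{0,1,2\}$ and $p\geq0$, and let $J=\{\rho,\rho+3,\dots,\rho+3p\}$. Given $\xi_j\in K_j$, add the vectors $u_j\xi_j$ one at a time in increasing order of $j\in J$. The choice of the $Z_j$ gives
$$\Bigl\|\sum_{j\in J}u_j\xi_j\Bigr\|^2\leq2S^2\prod_{j\geq3}(1+2\varepsilon_j)\sum_{j\in J}|\xi_j|^2\leq2e^2S^2\sum_{j\in J}|\xi_j|^2.$$
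So the operator $U:(\bigoplus_{j\in J}K_j)_{\ell_2}\to E$ with components $u_j$ has $\|U\|^2\leq2e^2S^2$. Therefore
$$\sum_{j\in J}\|vu_j\|_2^2=\|vU\|_2^2=\sum_{i=1}^n|U^*f_i|^2\leq2e^2S^2.$$
Let $p\to\infty$ and sum over the three values of $\rho$. By \eqref{block} and the bound $c_k(v)\leq1$,
$$\sum_{k\geq1}c_k(v)^2\leq n_0+24e^2S^2\tau^2\lambda^2.$$
The right side depends only on $E$, so \eqref{ac} completes the proof.
\end{proof}

\section{On the spaces with property (D)}

We first prove the factorization theorem mentioned in the abstract, then a necessary condition for (D), and then the two theorems of the introduction.

\begin{theorem}\label{factor}
Suppose that $X^*$ and $Y$ are $2$-smoothable and log-Hilbertian. Then every operator $T:X\to Y$ factors through a Hilbert space. In particular, this holds when $X$ and $Y$ are weak Hilbert spaces with unconditional bases, $X$ has cotype $2$ and $Y$ has type $2$.
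\end{theorem}

\begin{proof}
Note that $X$ is reflexive. Given $x_1,\dots,x_n\in X$ and $y_1^*,\dots,y_n^*\in Y^*$, define $v:X^*\to\ell_2^n$ and $w:Y\to\ell_2^n$ by
$$vx^*=(x^*(x_j))_{j=1}^n,\qquad wy=(y_i^*(y))_{i=1}^n.$$
The matrix of $wTv^*$ is $(y_i^*(Tx_j))_{i,j}$. By the Cauchy--Schwarz inequality and Proposition \ref{square},
\begin{align*}
\|wTv^*\|_1&\leq2\sum_{k\geq1}a_{2k-1}(wTv^*)\leq2\|T\|\sum_{k\geq1}a_k(w)a_k(v)\\
&\leq2C_{X^*}C_Y\|T\|\Bigl(\sum_j\|x_j\|^2\Bigr)^{1/2}\Bigl(\sum_i\|y_i^*\|^2\Bigr)^{1/2}.
\end{align*}
Proposition \ref{crit} gives $\gamma_2(T)\leq2C_{X^*}C_Y\|T\|$.

In the particular case, (F3) shows that $X^*$, like $Y$, is a weak Hilbert space of type $2$ with an unconditional basis. The hypotheses then follow from (F1) and (F2).
\end{proof}

\begin{proposition}\label{weak}
If $X$ has {\rm(D)}, then $X^*$ has weak cotype $2$.
\end{proposition}

\begin{proof}
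Every symmetric operator $T:X\to X^*$ factors through a Hilbert space. The space of these operators is complete both for the operator norm and for $\gamma_2$. By the open mapping theorem, there is $C$ such that $\gamma_2(T)\leq C\|T\|$ for all of them.

Let $F\subset X^*$ have dimension $n$. John's theorem \cite[\S15]{TJ} provides an isomorphism $u:\ell_2^n\to F$ with $\|u\|=1$, together with finitely many unit vectors $\theta_i\in\ell_2^n$ and weights $\mu_i>0$ such that
$$\sum_i\mu_i\,\theta_i\otimes\theta_i=I,\qquad\sum_i\mu_i=n,\qquad\|(u^{-1})^*\theta_i\|_{F^*}=1.$$
Define $u_*:X\to\ell_2^n$ by $\langle u_*x,\xi\rangle=(u\xi)(x)$. The evaluation map from $X$ onto $F^*$ is a metric surjection, so there are $x_i\in X$ with $\|x_i\|\leq2$ and $u_*x_i=\theta_i$.

For a symmetric $n\times n$ matrix $B$, the operator $T_B=uBu_*:X\to X^*$ is symmetric. The map $J\xi=(\sqrt{\mu_i}\langle\xi,\theta_i\rangle)_i$ is an isometric embedding of Euclidean spaces, and
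$$\bigl((T_B\sqrt{\mu_j}x_j)(\sqrt{\mu_i}x_i)\bigr)_{i,j}=\bigl(\sqrt{\mu_i\mu_j}\langle B\theta_j,\theta_i\rangle\bigr)_{i,j}=JBJ^*.$$
Hence Proposition \ref{crit} gives
\begin{equation}\label{trace}
\|B\|_1\leq4n\gamma_2(T_B)\leq4Cn\|T_B\|.
\end{equation}

Take $B=\Gamma+\Gamma^t$, where $\Gamma$ has independent standard Gaussian entries, and let $g$ be a standard Gaussian vector in $\ell_2^n$. The constants $\kappa_i>0$ below are absolute. We have $\ee\|B\|_2\geq\kappa_1n$ and $\ee\|B\|\leq\kappa_2\sqrt n$. Since $\|B\|_2^2\leq\|B\|_1\|B\|$, the Cauchy--Schwarz inequality gives $\ee\|B\|_1\geq\kappa_3n^{3/2}$. Chevet's inequality \cite[\S43]{TJ} gives
$$\ee\|T_B\|\leq2\,\ee\|u\Gamma u_*\|\leq\kappa_4\|u\|\,\ee\|ug\|.$$
It follows from \eqref{trace} that $\ee\|ug\|\geq\kappa_5\sqrt n/C$. By the Gaussian form of the Dvoretzky--Milman theorem \cite[Chapter 4]{P2}, $F$ has a subspace $G$ with $d(G)\leq2$ and
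$$\dim G\geq\kappa_6\bigl(\ee\|ug\|/\|u\|\bigr)^2\geq\kappa_6\kappa_5^2C^{-2}n.$$
This is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Theorem \ref{factor} with $Y=X^*$, together with (F3), shows that (iii) implies (ii). By \cite[Theorem 1.2]{KKV}, (ii) implies (i). Assume (i). Then $X^*$ has weak cotype $2$ by Proposition \ref{weak}, and $X$ has weak cotype $2$ by hypothesis. In particular both have finite cotype, so $X$ has nontrivial type by (F2). Hence $X$ is a weak Hilbert space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
The space $\Ts$ has type $2$, so it has (D) by Kwapie\'n's theorem. Its dual is a weak Hilbert space of cotype $2$ with an unconditional basis, so it has (D) by Theorem \ref{char}. Since $\Ts$ is not isomorphic to a Hilbert space, the form $(x,x^*)\mapsto x^*(x)$ on $\Ts\oplus\Ts^*$ is not delta-semidefinite.
\end{proof}

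For part (b) we combine Theorem \ref{factor} with a pair of spaces whose non-Euclidean parts occur in widely separated dimensions. This auxiliary pair should be compared with the example of Leung \cite{Le}.

Give $\Ts$ an equivalent $2$-smooth norm, and let $A$, $\lambda$ and $\tau$ refer to this norm. No tail of the basis spans an isomorph of Hilbert space. So by (F4) we can choose successively spaces $F_1,F_2,\dots$, each spanned by finitely many basis vectors, with the following properties. If $D_0=0$ and $D_j=\sum_{i\leq j}\dim F_i$, then $d(F_j)\geq j$, $D_j\geq\exp(D_{j-1})$, and
\begin{equation}\label{small}
d(G)\leq A\quad\text{whenever }G\subset F_j\text{ and }\dim G\leq5^{D_{j-1}}.
\end{equation}
Let $V=(\bigoplus_jF_j)_{\ell_2}$, with coordinate projections $P_j$. Let $V_0$ and $V_1$ be the $\ell_2$ sums over the even and the odd indices, respectively.

\begin{lemma}\label{pair}
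The space $V$ is $2$-smooth and log-Hilbertian. Every operator from $V_0$ into $V_1$, and every operator from $V_1$ into $V_0$, factors through a Hilbert space.
\end{lemma}

\begin{proof}
Inequality \eqref{smooth} passes to $\ell_2$ sums. Let $F\subset V$ have dimension $n\geq1$, and take $j$ with $D_{j-1}<n\leq D_j$. For each $i\geq1$ in $\{j-1,j\}$, choose $G_i\subset P_iF$ as in \eqref{log}. Let $G$ consist of those $x\in F$ such that $P_ix\in G_i$ for these $i$ and $P_ix=0$ for $i\leq j-2$. If $j\geq3$, then $D_{j-2}\leq\log D_{j-1}\leq\log n$. So in all cases
$$\dim F/G\leq(2\lambda+1)\log(1+n).$$
For $i>j$ we have $d(P_iF)\leq A$ by \eqref{small}. Hence $d(G)\leq\max(\lambda,A)$, and $V$ is log-Hilbertian.

Let $T:V_0\to V_1$; the other direction is treated in the same way. Write $T_{il}=P_iT|_{F_l}$ for $i$ odd and $l$ even.

For $i$ odd, the subspace $\sum_{l<i}T_{il}(F_l)$ of $F_i$ has dimension at most $D_{i-1}$. By \eqref{small} and Maurey's theorem, there is $Q_i:F_i\to F_i$ which is the identity on this subspace and satisfies $\gamma_2(Q_i)\leq\tau A$. Thus $(I-Q_i)T_{il}=0$ for $l<i$.

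For $l$ even, the subspace $\Phi=\sum_{i<l}T_{il}^*(F_i^*)$ of $F_l^*$ has dimension at most $D_{l-1}$. Choose a norming vector for each point of a $\frac12$-net of its unit sphere with at most $5^{D_{l-1}}$ points. These vectors span a subspace $H\subset F_l$ such that $\|f|_H\|\geq\|f\|/2$ for all $f\in\Phi$. By duality, the evaluation map $q:F_l\to\Phi^*$ satisfies $q(2B_H)\supset B_{\Phi^*}$, where $B$ denotes the closed unit ball. By \eqref{small} there is an isomorphism $u$ from a Euclidean space onto $H$ with $\|u\|\leq1$ and $\|u^{-1}\|\leq A$. Inverting $qu$ on the orthogonal complement of its kernel, we obtain a right inverse $s$ of $qu$ with $\|s\|\leq2A$. The operator $R_l=usq$ has $\gamma_2(R_l)\leq2A$ and $qR_l=q$. Thus $T_{il}(I-R_l)=0$ for $i<l$.

The diagonal operators $Q=\bigoplus_iQ_i$ on $V_1$ and $R=\bigoplus_lR_l$ on $V_0$ factor through Hilbert spaces. Since an odd index never equals an even one, every block of $(I-Q)T(I-R)$ vanishes. Therefore $T=QT+(I-Q)TR$ factors through a Hilbert space.
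\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Let $X=V_0\oplus V_1^*$. This space is reflexive and has an unconditional basis, and $X^*=V_0^*\oplus V_1$. An operator from $X$ into $X^*$ has four components, and each factors through a Hilbert space. For the component $V_0\to V_0^*$ this is Kwapie\'n's theorem. For $V_1^*\to V_1$ it follows from Theorem \ref{factor} and the first part of Lemma \ref{pair}. For $V_0\to V_1$ and, by taking adjoints, for $V_1^*\to V_0^*$, it is the second part of Lemma \ref{pair}. So $X$ has (D). Exchanging $V_0$ and $V_1$ shows that $X^*$ has (D).

Since $d(F_j)\to\infty$, neither $V_0$ nor $V_1^*$ is isomorphic to a Hilbert space. The first has type $2$ and the second has cotype $2$. By Kwapie\'n's theorem, $V_0$ fails cotype $2$ and $V_1^*$ fails type $2$. Hence $X$ has neither property.
\end{proof}

\end{document}
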